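\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Real moments of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function. For each fixed real
$k\ge1$ and arbitrary complex coefficients $a_n$ we prove that
\[
 \frac1T\int_T^{2T}\Big|\sum_{n\le N}a_nn^{-it}\Big|^{2k}\dd t
 \sim\E\Big|\sum_{n\le N}a_nf(n)\Big|^{2k}
\]
whenever $\log N=o(\log T/(\log\log T)^2)$. For every real $k>0$ the two
sides have the same order up to $N=T^{1/m-\varepsilon}$, where
$m=\max(2,\lceil k\rceil)$, provided that the coefficients vanish on an
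explicit set of integers of arbitrarily small density. The exponent $1/m$ is
best possible for $1<k\le2$. For $k\ge1$ we also give an upper bound at
length $T^{1/\lceil k\rceil-\varepsilon}$ with no restriction on the support.
All results are unconditional, and they hold equally for character sums to a
prime modulus.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a Steinhaus random multiplicative function: the $f(p)$ are
independent and uniform on the unit circle, and $f$ is completely
multiplicative. It is the standard model for $n\mapsto n^{-it}$ when $t$ is
chosen at random in $[T,2T]$. Harper \cite{HarperI,HarperII} showed that
\begin{equation}\label{eq:harper}
 \E\Big|\sum_{n\le x}f(n)\Big|^{2k}\asymp_k
 \begin{cases}
  x^k(\log\log x)^{-k/2},&0<k<1,\\
  x^k(\log x)^{(k-1)^2},&k\ge1.
 \end{cases}
\end{equation}

These estimates have been carried over to zeta sums and character sums one
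range of $k$ at a time. For $k<1$, Harper obtained the upper bound in
\cite{Harper23} and the lower bound, for $x\le T^{0.499}$, in
\cite{Harper26}. For $k>2$, Szab\'o \cite{Szabo24,Szabo25} treated character
sums, and Gao \cite{Gao} and Dong, Wang and Zhang \cite{DWZ} treated zeta
sums. Their upper bounds for non-integral $k$ assume the relevant Riemann
hypothesis, as do the weighted versions in \cite{DWZZa}. For $1\le k\le2$,
Dong, Wang, Zhang and Zhao \cite[Theorem~1.4]{DWZZb} proved that the time
average is asymptotic to the random moment when $x\to\infty$ and
$x\le\exp((\log T)^c)$, where $c>0$ is small. They allow multiplicative
coefficients of modulus at most $1$ that are unimodular at the primes. All
of these arguments depend on the multiplicative structure of the sum.

The question behind these results is whether the model predicts the real
moments of \emph{every} Dirichlet polynomial of moderate length. For complex
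numbers $a_n$ and $N\ge2$, write $D(f)=\sum_{n\le N}a_nf(n)$ and
\[
 M_k(D,T)=\frac1T\int_T^{2T}\Big|\sum_{n\le N}a_nn^{-it}\Big|^{2k}\dd t,
 \qquad M_k(D)=\E|D(f)|^{2k}.
\]
If $k$ is an integer, the theorem of Montgomery and Vaughan \cite{MV} gives
$M_k(D,T)=(1+O(N^k/T))M_k(D)$. For other $k$, Kronecker's theorem gives
agreement as $T\to\infty$ with $N$ fixed, and H\"older's inequality between
neighbouring integers can lose a factor $\exp(c\log N/\log\log N)$.
Interpolation of operators does not apply directly, because
$M_k(D)^{1/2k}$ is the norm in the Hardy space $\mathscr H^{2k}$ of Dirichlet
series and these spaces do not form an interpolation scale \cite{BM}. See
\cite{SS} for this difficulty, and \cite{CFG} for its recent resolution in
the different problem of local embedding on the critical line.

We prove a mean value theorem for all real $k\ge1$.

\begin{thm}\label{thm:main}
Fix a real number $k\ge1$, and put
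\[
 \delta=\Big(\frac{\log N\,(\log\log T)^2}{\log T}\Big)^{1/3}.
\]
If $T$ is large and $\delta$ is small in terms of $k$, then for all complex
coefficients $a_n$,
\[
 M_k(D,T)=\bigl(1+O_k(\delta)\bigr)M_k(D).
\]
\end{thm}

Thus every moment estimate for the model with $k\ge1$ holds for the time
average, with the same leading constant, as soon as
$\log N=o(\log T/(\log\log T)^2)$. For example, in this range the moments are
asymptotically unchanged when $a_n$ is multiplied by the Liouville function.
By Weissler's inequality \cite{Weissler,Bayart} they also satisfy
\[
 M_k(D,T)\le(1+o(1))\Big(\sum_{n\le N}|a_n|^2k^{\Omega(n)}\Big)^k .
\]

The next theorem reaches a fixed power of $T$ and includes the low moments.
Fix $0<\eta<1/2$, let $v_p(n)$ be the exponent of $p$ in $n$, and put
\[
 \kappa_p=\Big(\frac{\log p}{\log T}\Big)^{\eta},\qquad
 w(n)=\sum_pv_p(n)\kappa_p .
\]
For $N\le T$ and $T$ large we have
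$\sum_{n\le N}e^{w(n)}\le N\prod_{p\le N}(p-1)/(p-e^{\kappa_p})\ll_\eta N$.
Hence $w(n)\le B$ for all but $O_\eta(e^{-B}N)$ integers $n\le N$.

\begin{thm}\label{thm:power}
Fix a real number $k>0$ and put $m=\max(2,\lceil k\rceil)$. Let $T$ be
large, and let $a_n$ be complex numbers that vanish whenever $w(n)>B$.
\begin{enumerate}
\item[(i)] If $B$ and $\varepsilon>0$ are fixed and
$N\le T^{1/m-\varepsilon}$, then
\[
 M_k(D,T)\asymp_{k,\eta,B,\varepsilon}M_k(D).
\]
For $k\le1$ the upper bound holds for $N\le T^{1-\varepsilon}$.
\item[(ii)] There is $c=c(k,\eta)>0$ such that, for $B\le c$,
\[
 M_k(D,T)=\bigl(1+O_{k,\eta}(B^c)\bigr)M_k(D).
\]
\end{enumerate}
\end{thm}

Since $w(n)\ll\log n/(\log T)^\eta$, part (ii) gives
$M_k(D,T)\sim M_k(D)$ for all $k>0$ and all coefficients when
$\log N\le(\log T)^{1/2-\varepsilon}$.

For $1<k\le2$ the exponent $1/2$ in part (i) cannot be increased, as a
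variant of Bourgain's example \cite{Bourgain} shows. Take $N=T^\theta$ with
$1/2<\theta<1$, put $H=N/\sqrt T$, and let $c>0$ be small. Let $a_n$ be the
indicator of the primes in an interval $(n_0,n_0+cH]\subset[N/2,N]$, with
$n_0$ an integer, that contains $\gg H/\log N$ of them. All terms have nearly
the same argument when $t\in[T,2T]$ lies within $cN/H$ of
$2\pi n_0\mathbb Z$. Consequently $M_k(D,T)/M_k(D)\gg H^{k-1}(\log N)^{-k}$.

For high moments, the condition on the support can be replaced by
information about the model on the multiples of each integer. Let $\tau$ be
the divisor function, and write $D_d(f)=\sum_{n\le N/d}a_{dn}f(n)$.

\begin{thm}\label{thm:multiples}
Fix real numbers $k\ge1$, $B\ge0$ and $\varepsilon>0$, and put
\[
 K=\max_{d\le N}\frac{\sqrt d}{\tau(d)^B}\,M_k(D_d)^{1/2k}.
\]
For large $T$ and $N\le T^{1/\lceil k\rceil-\varepsilon}$ we have
$M_k(D,T)\ll_{k,B,\varepsilon}K^{2k}$. Moreover, there is $c=c(k,B)>0$ such
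that, if $K^{2k}\le K_0M_k(D)$ and $N\le T^c$, then
\[
 M_k(D,T)=\Big(1+O_{k,B,K_0}\Big(\Big(\frac{\log N}{\log T}\Big)^c\Big)\Big)M_k(D).
\]
\end{thm}

For instance, let $g$ be completely multiplicative with $|g|=1$. By
\eqref{eq:harper}, the coefficients $a_n=g(n)$ satisfy
$K^{2k}\asymp_kM_k(D)$. Hence for every real $k\ge1$,
\[
 \frac1T\int_T^{2T}\Big|\sum_{n\le x}g(n)n^{-it}\Big|^{2k}\dd t
 \ll_{k,\varepsilon}x^k(\log x)^{(k-1)^2}
 \qquad(2\le x\le T^{1/\lceil k\rceil-\varepsilon}).
\]
With $g=1$ this removes the Riemann hypothesis from
\cite[Theorem~1.2]{DWZ} in the stated range. Our method says nothing about
longer zeta sums, and we do not know whether the factor $(\log\log T)^2$ in
Theorem~\ref{thm:main} can be removed.

The time average enters the proofs only through Lemma~\ref{lem:mean}. That
lemma also holds, with $q$ in place of $T$, for the average over the
non-principal characters modulo a prime $q$ (see \cite[(4.1)]{DWZZa}). The
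same is therefore true of all three theorems.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. We keep the
exponent equal to $2$ and interpolate between weights. For this we need an
operator that turns any function of $f$ into a short polynomial, and that is
almost a contraction on both $L^2$ and $L^2(W)$, where $W$ is close to
$|D|^2$. We obtain $W$ by adding to $|D|^2$ small multiples of the
$|D_d|^2$, with convolution powers of the von Mangoldt function as weights.
The resulting function varies slowly, and so it almost commutes with a
suitable Fourier multiplier. In Section~\ref{sec:power} we use a separate
multiplier on each block of small primes and average over the large primes.
This gives Theorems~\ref{thm:power} and~\ref{thm:multiples}.

Several of these devices come from elsewhere. Prime blocks are used in
\cite{Szabo25,DWZ}, and conjugation of an operator by a weight is the method
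of Davies \cite{Davies}. The series defining $W$ is modelled on the
iteration of Rubio de Francia. Control of a polynomial together with all its
derivatives is central to work on Gaussian polynomial threshold functions
\cite{Kane,KM}. In particular, the preprint \cite{PTF} uses a vector of
rescaled derivatives like the one in Section~\ref{sec:support} to study
bounded independence.

\section{Proof of the asymptotic formula}\label{sec:main}

We regard $f$ as a point of the torus with coordinates $f(p)$, $p\le N$, and
set $f(a/b)=f(a)\overline{f(b)}$. A \emph{polynomial} is a finite sum
$\sum_rc_rf(r)$ over positive rationals $r$ composed of these primes, called
its frequencies. It has \emph{length} $X$ if every frequency is an integer at
most $X$. The coefficients may lie in a finite-dimensional Hilbert space, and
scalar operators then act coordinatewise. Write
\[
 f_t(n)=n^{-it},\qquad \E_TF=\frac1T\int_T^{2T}F(f_t)\dd t,\qquad
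 \|F\|_q=(\E|F|^q)^{1/q},
\]
and define $\|F\|_{q,T}$ in the same way from $\E_T$. A norm without a
subscript is the $L^2$ norm or the operator norm on $L^2$. We assume
throughout that $D\ne0$.

\subsection{Mean values and interpolation}

The following is the polarized form of \cite[Lemma~2.1]{DWZ}.

\begin{lemma}\label{lem:mean}
If all frequencies of $Q_1$ and $Q_2$ have the form $a/b$ with $a\le X_1$ and
$b\le X_2$, then
\[
 \E_T\langle Q_1,Q_2\rangle=\E\langle Q_1,Q_2\rangle
 +O\Big(\frac{X_1X_2}T\|Q_1\|\,\|Q_2\|\Big).
\]
\end{lemma}

\begin{proof}
The logarithms of distinct frequencies differ by at least $1/(X_1X_2)$. For
$Q_1=Q_2$ apply the Montgomery--Vaughan inequality \cite{MV} in each
coordinate. The difference of the two averages is a Hermitian form, so the
general case follows.
\end{proof}

We use the Stein--Weiss theorem \cite{SW} in the following form. Suppose that
$P$ is a linear operator with polynomial values, that $u\ge0$ and $v>0$ are
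continuous, and that
\[
 \E_Tu^s|P\phi|^2\le C\,\E v^s|\phi|^2\qquad\text{for all }\phi\in L^2
\]
holds for $s=r$ and $s=r+1$, where $r\ge0$. Then it holds for $r\le s\le r+1$
with the same constant.

\subsection{A weighted multiplier estimate}

Put
\[
 \Phi(z)=\exp(1-\cosh z).
\]
This function is even and entire, and $0<\Phi\le\Phi(0)=1$ on the real line.
Let $\cL$ be a Fourier multiplier on the torus whose symbol is non-negative
and of polynomial growth. We call a smooth function $h>0$
\emph{$\lambda$-admissible} for $\cL$ if the operator $E=h\cL h^{-1}-\cL$
satisfies
\begin{equation}\label{eq:admissible}
 |\E(Eu)\bar v|\le2\lambda\bigl(\|\cL^{1/2}u\|\,\|v\|
 +\|u\|\,\|\cL^{1/2}v\|+\lambda\|u\|\,\|v\|\bigr)
\end{equation}
for all smooth $u$ and $v$.

\begin{lemma}\label{lem:commute}
If $h$ is $\lambda$-admissible for $\cL$ and $R\ge36\lambda$, then
\[
 \bigl\|h\,\Phi(\sqrt{\cL}/R)\,h^{-1}-\Phi(\sqrt{\cL}/R)\bigr\|\ll\lambda/R,
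\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Let $|\Im z|=R$, and put $S=(z^2-\cL)^{-1}$ and $H=(|z|^2+\cL)^{1/2}$. For
real $s$ the numbers $|z\pm s|$ are both at least $R$, and the larger is at
least $(|z|^2+s^2)^{1/2}$. This gives the first of the bounds
\[
 \|HS\|\le\frac1R,\qquad\|HSH\|\le\frac{3|z|}R.
\]
It also gives the second on the spectral range $\sqrt\cL\le2|z|$. On the
remaining range use $(s^2+|z|^2)/|s^2-z^2|\le5/3$. Since
$|z|\ge\lambda$, condition \eqref{eq:admissible} implies that
$\|H^{-1}Eu\|\le6\lambda|z|^{-1}\|Hu\|$ for smooth $u$.

Let $\phi$ be a polynomial, and put $g=h\phi$ and $u=hS\phi$. Then $u$ is
smooth and $(z^2-\cL-E)u=g$, so $u=Sg+SEu$. Therefore
\[
 \|Hu\|\le\frac{\|g\|}R+\frac{18\lambda}R\|Hu\|,
\]
and so $\|Hu\|\le2\|g\|/R$. It follows that
\begin{equation}\label{eq:resolvent}
 \|hS\phi-Sg\|=\|(SH)H^{-1}Eu\|\le\frac{12\lambda}{R^2|z|}\|g\|.
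\end{equation}
For real $s$, Cauchy's theorem gives
\[
 \Phi(s/R)=\frac1{2\pi i}\int\Phi(z/R)\frac{z\dd z}{z^2-s^2},
\]
where the integral is over the boundary of the strip $|\Im z|\le R$. On this
boundary $|\Phi(z/R)|=\exp(1-\cos1\cdot\cosh(\Re z/R))$, so that
$\int|\Phi(z/R)|\,|\mathrm dz|\ll R$. Integrating \eqref{eq:resolvent} now
proves the required bound on the functions $h\phi$, which are dense in $L^2$.
\end{proof}

\subsection{The majorant}

For the rest of this section we take
\[
 \cL f(a/b)=\log(ab)\,f(a/b)\qquad((a,b)=1).
\]
If $F$ has length $X$, then $t\mapsto F(ff_t)$ is an $L^q$-valued function of
exponential type $\log X$. Its norm is constant and its derivative at $0$ is
$-i\cL F$. Bernstein's inequality therefore gives
\begin{equation}\label{eq:bernstein}
 \|\cL F\|_q\le\log X\,\|F\|_q\qquad(q\ge1).
\end{equation}
The next proposition is proved in Section~\ref{sec:model}.

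\begin{proposition}\label{prop:majorant}
Let $k\ge1$ and $0<\delta\le1/8$, and let $F\ne0$ be a polynomial of length
$N$. There is a polynomial $G$ of length $N$ such that $W=|F|^2+|G|^2$ has the
following properties.
\begin{enumerate}
\item[(i)] $\|G\|_{2k}^2\le9\delta\|F\|_{2k}^2$.
\item[(ii)] $(\delta/3)\,\E W\le W\le N\,\E W$ everywhere.
\item[(iii)] $W^{1/2}$ is $\lambda$-admissible for $\cL$, where
$\lambda^2=\delta^{-1}\log N$.
\end{enumerate}
\end{proposition}

Let $\delta$ be as in Theorem~\ref{thm:main}, and let $F,G,W$ be as in the
proposition. Put $Y=(F,G)$, so that $|Y|^2=W$. Define
\[
 R=\frac{\sqrt{\log T}}{8\log\log T},\qquad
 P=\Phi(\sqrt\cL/R)\,\mathbf 1\bigl(\cL\le\tfrac1{16}\log T\bigr).
\]
Then $\lambda/R=8\delta$ and $R^{-2}\log N=64\delta^3$. The operator $P$ is a
self-adjoint contraction on $L^2$, and the frequencies $a/b$ of $P\phi$
satisfy $ab\le T^{1/16}$.

The part of $\Phi(\sqrt\cL/R)$ omitted from $P$ has norm at most
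$\Phi(2\log\log T)\le T^{-2}$. By property (ii) its norm on $L^2(W)$ is at
most $T^{-1}$. Hence Lemma~\ref{lem:commute} gives
\[
 \E W|P\phi|^2\le(1+O(\delta))\,\E W|\phi|^2 .
\]
Apply Lemma~\ref{lem:mean} to the polynomials $P\phi$ and $Y\cdot P\phi$, with
$\phi$ scalar. We obtain the cases $s=0$ and $s=1$ of
\begin{equation}\label{eq:weighted}
 \E_TW^s|P\phi|^2\le(1+O(\delta))\,\E W^s|\phi|^2\qquad(0\le s\le1).
\end{equation}
The other cases follow from the Stein--Weiss theorem. Summing over coordinates
extends \eqref{eq:weighted} to vector-valued $\phi$.

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $k=j+\alpha$, where $j\ge1$ is an integer and $0\le\alpha<1$. For large
$T$ we have $N^{j+1}\le T^{1/16}$. On polynomials $Q$ of length $N^{j+1}$ the
operator $P$ is then invertible, and $P^{\pm1}=\Phi(\sqrt\cL/R)^{\pm1}$. The
functions $\Phi(\sqrt z)^{\pm1}$ are entire and equal $1$ at $z=0$. Expanding
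them in power series and using \eqref{eq:bernstein}, we get
\begin{equation}\label{eq:reproduce}
 \|P^{\pm1}Q-Q\|_q\ll_k\delta\|Q\|_q\qquad(q\ge1).
\end{equation}

We first show that
\begin{equation}\label{eq:W}
 \E_TW^k=(1+O_k(\delta))\,\E W^k .
\end{equation}
For the upper bound take $Q=Y^{\otimes j}$, which has length $N^j$ and
satisfies $|Q|^2=W^j$. Use \eqref{eq:weighted} with $\phi=P^{-1}Q$, then
H\"older's inequality and \eqref{eq:reproduce}. This gives
\begin{align*}
 \E_TW^k=\E_TW^\alpha|P\phi|^2
 &\le(1+O(\delta))\,(\E W^k)^{\alpha/k}\|P^{-1}Q\|_{2k/j}^2\\
 &\le(1+O_k(\delta))\,\E W^k .
\end{align*}

For the lower bound take $Q=Y^{\otimes(j+1)}$ and $\phi=W^{\alpha-1}Q$. Let
$q=2k/(j+1)\ge1$, and let $q'$ be the conjugate exponent. Then
$\E\langle Q,\phi\rangle=\|Q\|_q\|\phi\|_{q'}=\E W^k$, so
\eqref{eq:reproduce} gives
\[
 \E\langle Q,P\phi\rangle=\E\langle PQ,\phi\rangle=(1+O_k(\delta))\,\E W^k .
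\]
By Lemma~\ref{lem:mean} and property (ii), replacing $\E$ by $\E_T$ on the
left costs
\[
 \ll T^{-7/8}\|Q\|\,\|\phi\|\le T^{-7/8}(\max W)^k\le T^{-7/8}N^k\,\E W^k
 \ll\delta\,\E W^k .
\]
On the other hand, Cauchy--Schwarz and \eqref{eq:weighted} give
\[
 |\E_T\langle Q,P\phi\rangle|^2
 \le\E_TW^{\alpha-1}|Q|^2\cdot\E_TW^{1-\alpha}|P\phi|^2
 \le(1+O(\delta))\,\E_TW^k\cdot\E W^k .
\]
This proves \eqref{eq:W}.

Since $|F|^2\le W$, property (i) and \eqref{eq:W} show that
$\|F\|_{2k,T}\le(1+O_k(\delta))\|F\|_{2k}$. This holds for every vector-valued
polynomial of length $N$, and in particular for $G$. Consequently
\[
 \|F\|_{2k,T}^2\ge\|W\|_{k,T}-\|G\|_{2k,T}^2\ge(1-O_k(\delta))\|F\|_{2k}^2 .
\]
The theorem is the case $F=D$.
\end{proof}

\subsection{Random-model estimates}\label{sec:model}

For $F=\sum_{n\le N}c_nf(n)$ define
\[
 F_d=\sum_{n\le N/d}c_{dn}f(n),\qquad
 \nabla F=\bigl(\Lambda(d)^{1/2}F_d\bigr)_{2\le d\le N},
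\]
where $\Lambda$ is the von Mangoldt function. Thus $\nabla F$ is again a
vector-valued polynomial of length $N$, and $\nabla^rF=0$ when $2^r>N$.

\begin{lemma}\label{lem:gradient}
For $k\ge1$ we have $\|\nabla F\|_{2k}^2\le4\log N\,\|F\|_{2k}^2$.
\end{lemma}

\begin{proof}
Put $\sigma=1/\log N$ and $\widetilde F=e^{\sigma\cL}F=\sum c_nn^\sigma f(n)$.
By \eqref{eq:bernstein}, $\|\widetilde F\|_{2k}\le e\|F\|_{2k}$. The operator
$e^{-\sigma\cL}$ is convolution with a product of Poisson kernels, so it is a
contraction on $L^k$. Also
\[
 e^{-\sigma\cL}|\widetilde F|^2
 =\sum_{n,n'}\langle c_n,c_{n'}\rangle\,(n,n')^{2\sigma}f(n)\overline{f(n')}
 =\sum_dg(d)|F_d|^2,
\]
where $g(d)=d^{2\sigma}\prod_{p\mid d}(1-p^{-2\sigma})\ge2\sigma\Lambda(d)$.
Hence $2\sigma|\nabla F|^2\le e^{-\sigma\cL}|\widetilde F|^2$ pointwise. Take
$L^k$ norms and use $e^2/2<4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:majorant}]
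Take
\[
 G=\bigl(\delta^{1/2}\|F\|,\ \lambda^{-1}\nabla F,\
 \lambda^{-2}\nabla^2F,\ \dots\bigr).
\]
Minkowski's inequality in $L^k$ and Lemma~\ref{lem:gradient} give
\[
 \|G\|_{2k}^2\le\Big(\delta+\sum_{r\ge1}(4\delta)^r\Big)\|F\|_{2k}^2
 \le9\delta\|F\|_{2k}^2,
\]
which is (i). The same bound with $k=1$ gives $\E W\le3\|F\|^2$. The first
coordinate of $G$ now gives the lower bound in (ii), and Cauchy--Schwarz gives
the upper bound. By construction, $Y=(F,G)$ satisfies
\begin{equation}\label{eq:slow}
 |\nabla Y|^2\le\lambda^2|Y|^2\qquad\text{everywhere.}
\end{equation}

To prove (iii), let $f'$ be the point obtained from $f$ on replacing one
coordinate $f(p)$ by $\zeta$, and write $u'=u(f')$. Let $\int_f$ denote
integration with respect to
\[
 \sum_{p\le N}\log p\,\frac{\mathrm d\zeta}{|\zeta-f(p)|^2},
\]
where $\mathrm d\zeta$ is normalized arc length. The measure
$\iint=\E\int_f$ is symmetric in $f$ and $f'$. Since
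$\int|\zeta^\nu-1|^2|\zeta-1|^{-2}\dd\zeta=|\nu|$, we have Douglas's formula
\begin{equation}\label{eq:douglas}
 \iint(u'-u)\overline{(v'-v)}=\E(\cL u)\bar v
\end{equation}
for smooth $u$ and $v$. Checking on monomials, we also find that
\[
 \frac{Y'-Y}{\zeta-f(p)}=\sum_{\nu\ge1}\zeta^{\nu-1}Y_{p^\nu}(f).
\]
Parseval's identity in $\zeta$ then gives $\int_f|Y'-Y|^2=|\nabla Y(f)|^2$.
Put $h=|Y|$ and $\xi=h'/h-1$. By \eqref{eq:slow} and the triangle inequality,
\begin{equation}\label{eq:jump}
 \int_f\xi^2\le\lambda^2\qquad\text{for every }f .
\end{equation}

Apply \eqref{eq:douglas} to the pairs $(u/h,hv)$ and $(u,v)$, and subtract.
For $E=h\cL h^{-1}-\cL$ this gives
\[
 \E(Eu)\bar v=\iint\Big\{\Big(1-\frac{h'}h\Big)u\bar v'
 +\Big(1-\frac h{h'}\Big)u'\bar v\Big\}.
\]
The integrand is symmetric in $f$ and $f'$, and it vanishes when $h'=h$. The
integral is therefore equal to
\[
 2\iint_{\xi>0}\Big\{-\xi u\,\overline{(v'-v)}
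 +\frac\xi{1+\xi}(u'-u)\bar v-\frac{\xi^2}{1+\xi}u\bar v\Big\}.
\]
Now \eqref{eq:admissible} follows from Cauchy--Schwarz, \eqref{eq:douglas} and
\eqref{eq:jump}.
\end{proof}

\section{Sums of polynomial length}\label{sec:power}

Throughout this section $N\le T$, and $J$ is a large integer. Call a prime
$p\le N$ \emph{small} if $\log p\le2^{-J}\log T$, and \emph{large} otherwise.
Let $\E'$ denote expectation over the large coordinates alone. Let
$\partial_p$ be differentiation with respect to $\arg f(p)$, and put
\[
 \partial F=(\kappa_p\partial_pF)_{p\text{ small}} .
\]
A smooth function $V>0$ of the small coordinates is called
\emph{$A$-regular} if $|\partial\log V|\le A$ everywhere. Implied constants may
depend on $k$, $\eta$ and $A$. They depend on $J$ only where this is
indicated.

We need three standard facts about a torus of any dimension. Let $\Delta$ be
its Laplacian. The logarithmic Sobolev inequality on the circle
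\cite{Weissler} gives the first two (see \cite[Chapter~5]{BGL}):
\begin{gather}
 \|e^{\Delta}\|_{L^{4/3}\to L^2}=\|e^{\Delta}\|_{L^2\to L^4}\le1,
 \label{eq:hyper}\\
 \E e^{s(\psi-\E\psi)}\le e^{s^2\lambda^2/2}
 \qquad(s\in\mathbb R,\ |\operatorname{grad}\psi|\le\lambda).
 \label{eq:herbst}
\end{gather}
The third is that $\|Q\|_r\le(r/s)^{d/2}\|Q\|_s$ when $0<s<r$ and $Q$ is an
analytic polynomial of degree at most $d$ \cite{Weissler,Bayart}. The degree
of $D$ in the large coordinates is at most $2^J$. Hence, for fixed $r,s>0$,
\begin{equation}\label{eq:large}
 (\E'|D|^{2r})^{1/r}\asymp_{J,r,s}(\E'|D|^{2s})^{1/s}.
\end{equation}

\subsection{Blocks of small primes}

\begin{lemma}\label{lem:blocks}
There are a constant $c_1=c_1(\eta)>0$ and, for each large $J$, a Fourier
multiplier $P$ on the small coordinates with the following properties. We have
$P1=1$ and $\|P\|\le1$. The frequencies $a/b$ of $P\phi$ satisfy
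$\log(ab)\ll2^{-c_1J}\log T$. If $h$ is $A$-regular and $J$ is large in terms
of $A$ and $\eta$, then
\[
 \|hPh^{-1}-P\|\ll2^{-c_1J}.
\]
\end{lemma}

\begin{proof}
Choose $\eta<\eta'<1/2$ and $0<c_1<\min(\eta'-\eta,1-2\eta')$. For $j\ge J$,
let $I_j$ be the set of primes $p\le N$ with
$2^{-j-1}<\log p/\log T\le2^{-j}$. Put
\[
 \cL_j=-\sum_{p\in I_j}\partial_p^2,\qquad R_j=2^{\eta'j},\qquad
 P_j=\Phi(\sqrt{\cL_j}/R_j)\,\mathbf 1\bigl(\sqrt{\cL_j}\le4R_j\log R_j\bigr),
\]
and let $P=\prod_{j\ge J}P_j$. The first two properties are clear. Since
$|\nu|\le\nu^2$ for integers $\nu$, a frequency $a/b$ of $P\phi$, in lowest
terms, satisfies
\[
 \log(ab)\le\log T\sum_{j\ge J}2^{-j}(4R_j\log R_j)^2\ll2^{-c_1J}\log T .
\]

Let $\psi=\log h$, and let $\operatorname{grad}$ denote the gradient in the
coordinates of $I_j$. Then
$|\operatorname{grad}\psi|\le\lambda_j:=A2^{\eta(j+1)}$, and
$36\lambda_j\le R_j$ for large $J$. For $E=h\cL_jh^{-1}-\cL_j$, integration by
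parts gives
\[
 \E(Eu)\bar v=\E\bigl(\bar v\operatorname{grad}u\cdot\operatorname{grad}\psi
 -u\operatorname{grad}\psi\cdot\operatorname{grad}\bar v
 -|\operatorname{grad}\psi|^2u\bar v\bigr).
\]
Thus $h$ is $\lambda_j$-admissible for $\cL_j$.

It remains to control $Z_j=\Phi(\sqrt{\cL_j}/R_j)-P_j$. Fix all coordinates
outside $I_j$, and write $Z_j=e^{-\cL_j}(e^{2\cL_j}Z_j)e^{-\cL_j}$. By
H\"older's inequality, \eqref{eq:hyper} and \eqref{eq:herbst},
\[
 \|hZ_jh^{-1}\|\le\|h\|_4\|h^{-1}\|_4\|e^{2\cL_j}Z_j\|
 \le e^{4\lambda_j^2}\sup_{x\ge4\log R_j}e^{2R_j^2x^2}\Phi(x)\le e^{-R_j^2}.
\]
For the last step, note that $e^x\ge R_j^2e^{x/2}$ in this range and that
$R_j$ is large. The bound is uniform in the fixed coordinates, and it also
applies with $h=1$. Together with Lemma~\ref{lem:commute} it gives
\[
 \epsilon_j:=\|hP_jh^{-1}-P_j\|\ll\lambda_j/R_j+e^{-R_j^2}\ll2^{-c_1j}.
\]
Each $P_j$ is a contraction, so
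$\|hPh^{-1}-P\|\le\prod_{j\ge J}(1+\epsilon_j)-1\ll2^{-c_1J}$.
\end{proof}

Let $V$ be $A$-regular, and let $s$ and $b$ be fixed real numbers. Taking
$h=V^{s/2}$ in the lemma gives
\begin{equation}\label{eq:bounded}
 \E V^s|P\phi|^2\le\bigl(1+O(2^{-c_1J})\bigr)\E V^s|\phi|^2 .
\end{equation}
Next put $g=V^{s/2+b}$. Then $V^{s/2}P(V^b)=hPh^{-1}g$ and $g=(gPg^{-1})g$.
By the lemma, both functions lie within $O(2^{-c_1J}\|g\|)$ of $Pg$. Hence
\begin{equation}\label{eq:approx}
 \E V^s|P(V^b)-V^b|^2\ll2^{-2c_1J}\,\E V^{s+2b}.
\end{equation}
Finally, the full gradient of $\log V$ is at most
$A/\kappa_2\ll(\log T)^\eta$. Jensen's inequality and \eqref{eq:herbst} give
\begin{equation}\label{eq:concentrate}
 \E V^s=\exp\bigl(s\,\E\log V+O((\log T)^{2\eta})\bigr).
\end{equation}

\subsection{Passing to the time average}

Put
\[
 \ell=\lceil k/2\rceil,\qquad U=(\E'|D|^{2\ell})^{1/\ell}.
\]

\begin{proposition}\label{prop:transfer}
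Fix $k>0$, $\varepsilon>0$, $A>0$ and an integer $m\ge k$. Let $J$ and $T$ be
large in terms of these and $\eta$, and suppose that
$N^m\le T^{1-\varepsilon}$. Put $\delta=2^{-c_1J}+T^{-\varepsilon/4}$. Let $V$
be $A$-regular, and suppose that $\E'|D|^{2r}\le CV^r$ for $r=0,1,\dots,m$.
Then
\begin{equation}\label{eq:upper}
 M_k(D,T)\le(1+O(\delta))\,C\,\E V^k .
\end{equation}
If in addition $m\ge2$, $U\le V$ and $\E V^k\le(1+\beta)\E U^k$, then
\begin{equation}\label{eq:lower}
 M_k(D,T)\ge(1-O(\delta+\beta))\,C^{-1}\E V^k .
\end{equation}
The implied constants do not depend on $J$ or $C$.
\end{proposition}

\begin{proof}
For large $J$, the frequencies of $P\phi$ have numerator and denominator at
most $T^{\varepsilon/4}$. For integers $0\le r\le m$, Lemma~\ref{lem:mean}
therefore applies to $D^rP\phi$ with relative error $O(T^{-\varepsilon/2})$.
Average over the large coordinates and use \eqref{eq:bounded}. This gives the
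integer cases of
\begin{equation}\label{eq:mixed}
 \E_T|D|^{2s}|P\phi|^2\le(1+O(\delta))\,C\,\E V^s|\phi|^2
 \qquad(0\le s\le m),
\end{equation}
and the Stein--Weiss theorem gives the others. With $s=k$ and $\phi=1$ we
obtain \eqref{eq:upper}.

For the lower bound put $s=2\ell-k\in[0,2)$ and $\phi=V^{k-\ell}$, so that
$\E V^s\phi^2=\E V^k$. Let $I=\E_T|D|^{2\ell}P\phi$. By Cauchy--Schwarz and
\eqref{eq:mixed},
\begin{equation}\label{eq:cauchy}
 |I|^2\le M_k(D,T)\,\E_T|D|^{2s}|P\phi|^2
 \le(1+O(\delta))\,C\,M_k(D,T)\,\E V^k .
\end{equation}
Now apply Lemma~\ref{lem:mean} to $D^\ell P\phi$ and $D^\ell$. By $U\le V$,
\eqref{eq:bounded} and \eqref{eq:concentrate},
\[
 |I-\E U^\ell P\phi|\ll T^{-\varepsilon/2}
 \bigl(\E V^{2k-\ell}\,\E V^\ell\bigr)^{1/2}\ll T^{-\varepsilon/4}\E V^k .
\]
Here we used $2\eta<1$. By \eqref{eq:approx},
\[
 \E U^\ell|P\phi-\phi|\le(\E V^k)^{1/2}\bigl(\E V^s|P\phi-\phi|^2\bigr)^{1/2}
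 \ll\delta\,\E V^k .
\]
Finally, $x^{\ell/k}\ge1-\max(1,\ell/k)(1-x)$ for $0\le x\le1$. Taking
$x=(U/V)^k$ gives $\E U^\ell\phi\ge(1-O(\beta))\E V^k$. Hence
$|I|\ge(1-O(\delta+\beta))\E V^k$, and \eqref{eq:lower} follows from
\eqref{eq:cauchy}.
\end{proof}

\subsection{Coefficients with restricted support}\label{sec:support}

We need a Bernstein inequality that is valid for every positive exponent.

\begin{lemma}\label{lem:allq}
Let $F\ne0$ be a vector-valued polynomial in the small coordinates whose
frequencies are integers $n$ with $w(n)\le B$. For each $q>0$,
\[
 \|\partial F\|_q\le C_qB\|F\|_q,
\]
where $C_q\ge1$ depends only on $q$.
\end{lemma}

\begin{proof}
Write $F=\sum c_nf(n)$. Given signs $e_p=\pm1$, put
\[
 \omega(n)=\sum_pe_pv_p(n)\kappa_p,\qquad
 g(z)=\sum_nc_nf(n)e^{iz\omega(n)} .
\]
Then $|\omega(n)|\le B$. The function $\log\E|g(z)|^q$ is subharmonic. By
rotation invariance it depends only on $y=\Im z$, so it is convex in $y$. It
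is at most $qB|y|+O_F(1)$, and therefore its slope is at most $qB$ in absolute
value. Thus $\E|g(z)|^q\le e^{qB|y|}\E|F|^q$.

Cauchy's estimate on $|z|=1/B$ and the subharmonicity of $|g|^q$ give
\[
 |g'(0)|^q\le\frac{B^{q+2}}\pi\iint_{|z|\le2/B}|g(z)|^q\dd x\dd y .
\]
Hence $\E|g'(0)|^q\le4e^{2q}B^q\E|F|^q$. Since
$g'(0)=\sum_pe_p\kappa_p\partial_pF$, the lemma follows on averaging over the
signs and applying the Khintchine--Kahane inequality in Hilbert space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Regard $F=D^\ell$ as a polynomial in the small coordinates whose coefficients
are polynomials in the large coordinates, with the $L^2$ norm. Then
$|F|^2=U^\ell$, and the frequencies of $F$ satisfy $w(n)\le\ell B$. Put
$q=2k/\ell$, take $A\ge2C_q\ell B$, and define $V$ by
\[
 V^\ell=\sum_{r\ge0}A^{-2r}|\partial^rF|^2 .
\]
Every $\partial^rF$ has its frequencies among those of $F$, and
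$\|\partial^rF\|\le(\ell B)^r\|F\|$. The series therefore converges, with all
its derivatives, to a polynomial. This polynomial is positive, because the
derivatives of $F$ cannot all vanish at one point. Differentiating termwise
and using Cauchy--Schwarz, we get $|\partial(V^\ell)|\le2AV^\ell$. So $V$ is
$2A$-regular, and clearly $U\le V$.

By Lemma~\ref{lem:allq}, $\|\partial^rF\|_q\le(C_q\ell B)^r\|F\|_q$. Use
Minkowski's inequality in $L^{q/2}$ if $q\ge2$, and the subadditivity of
$x^{q/2}$ if $q<2$. In both cases
\begin{equation}\label{eq:beta}
 \E U^k\le\E V^k\le(1+\beta)\E U^k,\qquad\beta\ll_k(B/A)^{\min(2,q)} .
\end{equation}

For part (i), first fix $A$ so that $\beta$ is small in terms of $k$, and then
fix $J$ so that $\delta$ is small for large $T$. By \eqref{eq:large} the
hypothesis of Proposition~\ref{prop:transfer} holds with $C\ll_J1$, and
$\E U^k\asymp_JM_k(D)$. Now \eqref{eq:upper}, \eqref{eq:lower} and
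\eqref{eq:beta} give $M_k(D,T)\asymp M_k(D)$. When $k\le1$ we may take $m=1$
in \eqref{eq:upper}.

For part (ii), observe that $\log n/\log T\le w(n)^{1/\eta}$. We may therefore
assume that $N\le T^{B^{1/\eta}}$. Choose $J$ with
$2^{-J-1}<B^{1/\eta}\le2^{-J}$, and take $A=1$ and $\varepsilon=1/2$. There are
no large primes, so $U=|D|^2$ and we may take $C=1$. Unless $D$ is constant we
have $B\ge\kappa_2$, and so $T^{-1/8}\ll B$. Thus $\delta+\beta\ll B^c$ for
some $c>0$, and Proposition~\ref{prop:transfer} gives the result.
\end{proof}

\subsection{High moments with unrestricted support}

\begin{proof}[Proof of Theorem~\ref{thm:multiples}]
Take $\eta=1/4$. For a small constant $\gamma>0$, let $\theta$ be the function
supported on powers of the primes $p\le N$ with
$\theta(p^\nu)=\gamma\nu^2\kappa_p^2$ for $\nu\ge1$. Define
\[
 \rho=\sum_{r\ge0}\theta^{*r},\qquad
 W=\sum_{d\le N}\rho(d)|D_d|^2,\qquad V=\E'W,
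\]
where $*$ is Dirichlet convolution. Then $\rho(1)=1$, $\theta*\rho\le\rho$ and
$W\ge|D|^2$. Also $W>0$, because $D_d$ is a non-zero constant when $d$ is the
largest index with $a_d\ne0$.

We have $\partial_pD_d=i\sum_{\nu\ge1}f(p^\nu)D_{dp^\nu}$, and hence
$|\partial_pD_d|^2\le2\sum_\nu\nu^2|D_{dp^\nu}|^2$. It follows that
\[
 \sum_d\rho(d)|\partial D_d|^2\le\frac2\gamma\sum_d(\theta*\rho)(d)|D_d|^2
 \le\frac2\gamma W .
\]
By Cauchy--Schwarz, $|\partial W|\le AW$ with $A=(8/\gamma)^{1/2}$. Therefore
$V$ is $A$-regular.

Next, Mertens' estimates give
\[
 S:=\sum_d\frac{\theta(d)\tau(d)^{2B}}d
 \ll_B\gamma\Big(\frac{\log N}{\log T}\Big)^{1/2}.
\]
Fix $\gamma=\gamma(B)$ so that $S\le1/2$. Since
$\tau(dd')\le\tau(d)\tau(d')$, Minkowski's inequality gives
\begin{equation}\label{eq:excess}
 \bigl\|W-|D|^2\bigr\|_k\le K^2\sum_{d>1}\frac{\rho(d)\tau(d)^{2B}}d
 \le K^2\sum_{r\ge1}S^r\le2SK^2 .
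\end{equation}
As $\|D\|_{2k}\le K$, we obtain $\|V\|_k\le\|W\|_k\le2K^2$.

For the first assertion take $m=\lceil k\rceil$ and a large fixed $J$. By
\eqref{eq:large}, $\E'|D|^{2r}\ll_J(\E'|D|^2)^r\le V^r$ for $r\le m$. So
\eqref{eq:upper} gives $M_k(D,T)\ll K^{2k}$.

For the second assertion take $m=\max(2,\lceil k\rceil)$ and
$\varepsilon=1/2$, and choose $J$ with $2^{-J-1}<\log N/\log T\le2^{-J}$. Then
there are no large primes, so $U=|D|^2$, $V=W$ and $C=1$. By
\eqref{eq:excess} we have $\E V^k\le(1+\beta)M_k(D)$ with
$\beta\ll_{k,B,K_0}(\log N/\log T)^{1/2}$. Both $\delta$ and $\beta$ are thus
bounded by a constant times a positive power of $\log N/\log T$, and the
result follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\end{document}
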